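\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.4in]{geometry}
\usepackage[hidelinks]{hyperref}

\newcommand{\SNM}{\ensuremath{\mathsf{SNM}}}
\newcommand{\SLP}{\ensuremath{\mathsf{SLP}}}
\newcommand{\TC}{\mathrm{TC}}
\newcommand{\age}{\mathrm{age}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]

\begin{document}

\title{Approximately Strategyproof Tournament Rules: Large Sets Can Fully
Manipulate Every Top-Cycle-Consistent Rule}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A tournament rule observes all matches among $n$ teams and picks a winner,
possibly at random. It is $k$-\SNM-$\alpha$ if no coalition of at most $k$
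teams can raise its winning probability by more than $\alpha$ by fixing its
internal matches. Schvartzman, Weinberg, Zlatin and Zuo~\cite{SWZZ20} gave a
Condorcet-consistent rule that is $k$-\SNM-$2/3$ for every $k$, and a different
rule that is optimal for $k=2$ and never picks a covered team. We ask whether
one rule can both resist large coalitions and pick only deserving winners.

Our main result is that none can. For every $\varepsilon>0$, every rule that
picks its winner from the top cycle lets some coalition, of size depending only
on $\varepsilon$, raise its winning probability from at most $\varepsilon$ to
at least $1-\varepsilon$. This applies in particular to all cover-consistent
rules. The proof plays a hat guessing game along the paths of a graph of large
girth.

Our second result determines the rate up to the exponent: the least
manipulability of a top-cycle-consistent rule against $k$ teams is
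$1-(\log k)^{-\Theta(1)}$. Our third result gives the exact tradeoff. If a
Condorcet-consistent rule may pick a covered team with probability
$\delta\le 1/3$, then its least possible manipulability against arbitrary
coalitions is $1-\delta$.
\end{abstract}

\section{Introduction}\label{sec:intro}

Suppose that $n$ teams have each played one another once, and a champion must
be named. The organizer wants a champion who deserves the title. She also wants
the matches to have been played honestly, so no group of teams should have much
to gain by arranging the results among themselves.

The standard minimal requirement on the champion is
\emph{Condorcet-consistency}: an undefeated team must win. This says nothing
when every team has lost a match, and two stronger requirements are common. A
rule is \emph{top-cycle-consistent} if, whenever some group of teams has won
all its matches against the remaining teams, the champion comes from that
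group. It is \emph{cover-consistent} if it never picks a team $j$ when some
team $i$ beat both $j$ and everyone whom $j$ beat. Top-cycle-consistency is a
mild demand. Random single-elimination brackets satisfy it, as do most rules
analyzed in this literature~\cite{PSX24}.

No Condorcet-consistent rule removes all incentive to collude~\cite{AK10}.
Following~\cite{SSW17}, we therefore measure the incentive, and call a rule
$k$-\SNM-$\alpha$ if no coalition of at most $k$ teams can gain more than
$\alpha$ in winning probability. Schvartzman, Weinberg, Zlatin and
Zuo~\cite{SWZZ20} made progress on both of the organizer's goals, but
separately. They found a Condorcet-consistent rule that is $k$-\SNM-$2/3$ for
all $k$. They also found a cover-consistent rule that is $2$-\SNM-$1/3$, which
is optimal, so against pairs the stronger notion of fairness costs nothing.
Their first rule, however, spends a third of its probability on a uniformly
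random team, which may have lost every match. Their second rule has
manipulability tending to $1$ as $k$ grows. They close by pointing to the
general tradeoff between incentives and the quality of the winner.

We show that these two defects cannot both be removed. Our results are the
following.
\begin{itemize}
\item No top-cycle-consistent rule, and hence no cover-consistent rule, is
$k$-\SNM-$\alpha$ for all $k$, for any $\alpha<1$. To our knowledge, the best
earlier lower bound that applied to all such rules was the bound of roughly
$0.50016$ for Condorcet-consistent rules~\cite{SWZZ20}.
\item The optimal manipulability of top-cycle-consistent rules against $k$
teams is $1-(\log k)^{-\Theta(1)}$. The upper bound comes from a new rule that
runs in polynomial time.
\item Allowing a covered winner with probability $\delta\le 1/3$ lowers the
optimal manipulability from $1$ to exactly $1-\delta$.
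\end{itemize}

\subsection{Theorem Statements, Roadmap, and Technical Highlights}

Section~\ref{sec:prelim} gives definitions. Sections~\ref{sec:graph}
and~\ref{sec:lb} prove the main theorem. We write $r_S(T)$ for the probability
that rule $r$ picks a member of $S$ on tournament $T$. Two tournaments are
\emph{$S$-adjacent} if they differ only in matches inside $S$.

\begin{theorem}\label{thm:main}
For every $\varepsilon\in(0,1)$ there is an integer
$k\le\exp\big(O(\varepsilon^{-3}\log^2(2/\varepsilon))\big)$ with the following
property. For every $n\ge k$ and every top-cycle-consistent rule $r$ on $n$
teams, there are a set $S$ of at most $k$ teams and $S$-adjacent tournaments
$T,T'$ with
\[
r_S(T)\le\varepsilon\qquad\text{and}\qquad r_S(T')\ge 1-\varepsilon .
\]
\end{theorem}

The proof constructs one random manipulation $(S,T,T')$ that works against all
rules. Conditioned on $T$, each team in the top cycle of $T$ is unlikely to
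belong to $S$. Conditioned on $T'$, every team is likely to belong to $S$. A
rule sees only the tournament, so it picks outside $S$ before the manipulation
and inside $S$ after it.

To arrange this, we put a tournament on each node of a bipartite graph and a
coalition on each edge. The manipulation is a uniformly random edge. The teams
are themselves nodes of the graph, and at a node on the honest side the nearby
teams beat all the others. The difficulty is consistency. Team $v$ must beat
team $v'$ at some nodes and lose to it at others, and their result can change
across an edge only if both belong to the coalition there. So every path
between two such nodes needs an edge on which both teams collude. On the other
hand, each team may join a coalition only rarely, and its membership cannot be
tailored to one opponent. We meet these demands with a hat guessing strategy.
The two teams read the labels on the path from opposite ends, each guesses the
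next label, and a team joins the coalition when its guess is right. Each guess
is rarely right, yet on every long path some guess is. Short paths are handled
by a separate argument using lines in a finite plane.

Let $\alpha_{\TC}(k)$ be the infimum of all $\alpha$ such that, for every $n$,
some top-cycle-consistent rule on $n$ teams is $k$-\SNM-$\alpha$. In
Section~\ref{sec:ub} we show that the exponential size of the coalition in
Theorem~\ref{thm:main} is necessary. Our rule plays the game behind the \SLP\
rule of~\cite{SWZZ20}, with a randomly chosen cap on the probability of any one
team.

\begin{theorem}\label{thm:rate}
For every $k$ there is a polynomial-time top-cycle-consistent rule that is
$k$-\SNM-$\big(1-\frac{1}{8\log_2 k+24}\big)$. Moreover, as $k\to\infty$,
\[
\frac{1}{8\log_2 k+24}\;\le\;1-\alpha_{\TC}(k)\;\le\;
O\!\left(\frac{(\log\log k)^{2/3}}{(\log k)^{1/3}}\right).
\]
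\end{theorem}

Section~\ref{sec:cover} turns to covered teams. Our lower bound degrades
exactly linearly when the rule is allowed to be unfair with some probability,
and it meets the upper bound given by the mixing argument of~\cite{SWZZ20}.

\begin{theorem}\label{thm:tradeoff}
Let $0\le\delta\le 1/3$. Consider the Condorcet-consistent rules that, on every
tournament, pick a covered team with probability at most $\delta$. The least
$\alpha$ for which such a rule is $k$-\SNM-$\alpha$ for all $k$ and $n$ is
exactly $1-\delta$. The same holds with ``covered team'' replaced by ``team
outside the top cycle.''
\end{theorem}

Exact cover-consistency still permits some protection for each fixed $k$.

\begin{proposition}\label{prop:cover}
There is a polynomial-time cover-consistent rule that is
$k$-\SNM-$\big(1-\frac{1}{2k+2}\big)$ for all $k$ simultaneously.
\end{proposition}

\subsection{Extensions and Brief Discussion}

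The standard tournament solutions, including the uncovered, Banks, bipartisan,
Copeland and Slater sets, all lie inside the top cycle~\cite{BBH16}.
Theorem~\ref{thm:main} applies to every way of randomizing over any of them. In
particular, the \SLP\ rule has no guarantee better than $1$ against arbitrary
coalitions. A better guarantee for that rule was suggested
in~\cite[Section~5]{SWZZ20} as a route to improved upper bounds, and this route
is now closed.

The proof needs less than top-cycle-consistency. Theorem~\ref{thm:technical}
only asks the rule to avoid teams that are outside the top cycle \emph{and}
lost more matches than they won. So a rule that merely promises never to crown
a team with a losing record is also fully manipulable. We assume neither
monotonicity nor any symmetry between teams.

\subsection{Related Work}

Collusion in tournament rules was first studied in~\cite{APT09,AK10}, and the
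measure $k$-\SNM-$\alpha$ is from~\cite{SSW17}. The closest work
is~\cite{SWZZ20}, discussed above. It also shows that random single elimination
and Randomized King-of-the-Hill have manipulability tending to $1$. Pennock,
Schvartzman and Xue~\cite{PSX24} observe that these rules, Randomized Death
Match and several others are top-cycle-consistent. Theorem~\ref{thm:main} shows
that this property alone forces the failure.

For three colluding teams, Dinev and Weinberg~\cite{DW22} obtain $31/60$, and
Mik\v{s}an\'ik, Schvartzman and Soukup~\cite{MSS24} obtain $1/2$. The latter
paper also gives monotone Condorcet-consistent rules with manipulability below
$1$ for each fixed $k$, and a way to extend top-cycle-consistent rules to more
teams. Other work studies random match outcomes~\cite{DW21}, multiple
prizes~\cite{DFRSW22}, and multiplicative gains or partly selfish
pairs~\cite{PSX24,DLW26}.

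We borrow two ideas from combinatorics. The first comes from hat guessing on
complete bipartite graphs~\cite{BHKL08,ABST20}. There, the wrong guesses of one
side leave only a few possibilities for the hats of the other side, which then
guesses those. Proposition~\ref{prop:hats} is a simple version of this idea.
The second is Margulis's construction of graphs of large girth from matrix
groups~\cite{Mar82}, which gives Proposition~\ref{prop:lift}. We know of no
earlier use of either for tournament rules.

\section{Preliminaries}\label{sec:prelim}

\begin{definition}[Tournaments and Rules]
A \emph{tournament} $T$ on a set $V$ of $n$ teams specifies a winner for each
pair of teams. We write $N^+_T(i)$ for the teams that $i$ beats and $N^-_T(i)$
for those that beat $i$. A \emph{rule} $r$ maps each tournament to a
distribution $r(T)$ on $V$, and $r_S(T)=\sum_{i\in S}r_i(T)$. When $n$ is
unspecified, a rule means one such map for every $n$.
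\end{definition}

\begin{definition}[$k$-\SNM-$\alpha$]
Tournaments $T,T'$ are \emph{$S$-adjacent} if they agree on every match that
involves a team outside $S$. A rule is \emph{$k$-\SNM-$\alpha$} if
$r_S(T')-r_S(T)\le\alpha$ whenever $|S|\le k$ and $T,T'$ are $S$-adjacent. It
is \emph{$\infty$-\SNM-$\alpha$} if this holds for all $k$.
\end{definition}

\begin{definition}[Fairness]
A nonempty set of teams is \emph{dominant} if each member beats each
non-member. Dominant sets are nested, and the smallest is the \emph{top cycle}
$\TC(T)$. If it consists of one team, that team is the \emph{Condorcet winner}.
Team $i$ \emph{covers} team $j$ if $i$ beats $j$ and every team that $j$ beats.
A rule is \emph{Condorcet-consistent} if it picks the Condorcet winner whenever
there is one, \emph{top-cycle-consistent} if it always picks from the top
cycle, and \emph{cover-consistent} if it never picks a covered team.
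\end{definition}

Covering is transitive and irreflexive, so every covered team is covered by an
uncovered team.

\begin{observation}\label{obs:hierarchy}
Every team outside the top cycle is covered. Hence cover-consistency implies
top-cycle-consistency, which implies Condorcet-consistency.
\end{observation}
\begin{proof}
If $j\notin\TC(T)$, then $j$ and all the teams it beats lie outside $\TC(T)$.
So any member of $\TC(T)$ covers $j$.
\end{proof}

\begin{definition}[Hopeless Team]
A team is \emph{hopeless} in $T$ if it is outside $\TC(T)$ and loses more
matches than it wins.
\end{definition}

\subsection{Technical Recap of Prior Work}

The \SLP\ rule of~\cite{SWZZ20} draws the winner from the following
distribution, also known as the maximal lottery. We use it only for upper
bounds.

\begin{theorem}[\cite{FR92,LLL93}]\label{thm:slp}
For every tournament $T$ there is a unique distribution $\pi=\pi(T)$ on the
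teams such that
\[
\pi(N^-_T(i))+\tfrac12\pi_i\ge\tfrac12\qquad\text{for every team } i.
\]
It can be found by linear programming, and it is supported on uncovered teams.
\end{theorem}

In particular, $\pi(N^-_T(i)\cup\{i\})\ge 1/2$ and $\pi(N^+_T(i))\le 1/2$ for
every $i$.

For odd $m$, there is a tournament on $m$ teams in which every team wins
$(m-1)/2$ matches: place the teams on a circle and let each beat the next
$(m-1)/2$. Deleting one team handles even sizes. Thus for every $m$ there is a
tournament on $m$ teams in which no team wins more than $m/2$ matches. We call
it \emph{balanced}.

\subsection{Combinatorial Preliminaries}\label{sec:comb}

The next two facts are proved in Appendix~\ref{app:proofs}.

\begin{proposition}\label{prop:hats}
Let $p\ge2$, $\ell=\lceil 2p\ln(ep)\rceil$ and $Q=p\ell$. There are functions
$f_1,\dots,f_\ell:[Q]\to[p]$ such that, for every
$(y_1,\dots,y_\ell)\in[p]^\ell$, at most $Q/p$ values $x\in[Q]$ satisfy
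$f_j(x)\ne y_j$ for all $j\in[\ell]$.
\end{proposition}

A \emph{lift} of a graph $G_0$ is a graph $G$ with a map onto the nodes of
$G_0$ that sends the neighbors of each node bijectively to the neighbors of its
image. A node of $G$ lies \emph{above} its image. The \emph{girth} of a graph
is the length of its shortest cycle.

\begin{proposition}\label{prop:lift}
Let $G_0$ be a simple bipartite graph with $E\ge1$ edges, and let $g\ge1$.
Then $G_0$ has a lift of girth greater than $g$ with at most
$\big((27E^2)^g+2\big)^4$ nodes above each node of $G_0$.
\end{proposition}

\section{A Special Graph of Manipulations}\label{sec:graph}

In this section we build a bipartite graph and put a coalition on each edge.
The tournaments are added in Section~\ref{sec:lb}. Fix a prime $p$, take
$\ell,Q,f_1,\dots,f_\ell$ from Proposition~\ref{prop:hats}, and set
$D=2\ell p^2$.

\begin{definition}[Base Graph]
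The graph $G_0$ has two kinds of nodes. The \emph{sincere} nodes are the points
of $\mathbb F_p^2$. They receive distinct \emph{ranks}
$\rho\in\{1,\dots,p^2\}$. The \emph{rigged} nodes are the triples
$(\lambda,x,y)$, where $\lambda$ is a non-vertical line in $\mathbb F_p^2$,
$x\in[Q]$ and $y\in[p]$. A point is adjacent to $(\lambda,x,y)$ if it lies on
$\lambda$.
\end{definition}

Each point lies on $p$ non-vertical lines, each line has $p$ points, and two
points share at most one line. So sincere nodes have degree $p^2Q$, rigged
nodes have degree $p$, and there are $p^4Q$ edges.

Let $G$ be a lift of $G_0$ of girth greater than $4D+6$, given by
Proposition~\ref{prop:lift}. Each node of $G$ inherits the kind and the labels
of its image. Thus a sincere node $u$ has a rank $\rho(u)$, and a rigged node
$w$ has labels $\lambda(w),x(w),y(w)$.

A walk is \emph{non-backtracking} if it never uses the same edge twice in a
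row. Two different non-backtracking walks with the same endpoints have a cycle
in their union. The girth bound therefore gives:
\begin{equation}\label{eq:girth}
\begin{gathered}
\text{a non-backtracking walk in $G$ with at most $2D+3$ edges}\\
\text{is the unique shortest path between its endpoints.}
\end{gathered}
\end{equation}
We call such a walk the \emph{route} between its endpoints.

The set $V$ of teams is the set of sincere nodes of $G$. Since
$D=O(p^3\log p)$ and $G_0$ has $p^{O(1)}$ edges, the number of teams is
\begin{equation}\label{eq:size}
n(p)=|V|\le\exp\big(O(p^3\log^2p)\big).
\end{equation}

\begin{definition}[Contenders]
The \emph{age} of a team $v$ at a sincere node $u$, written $\age(v,u)$, is
half the distance between them. The \emph{radius} of $u$ is
$R(u)=2\ell\rho(u)\le D$. The set of \emph{contenders} at $u$ is
\[
C(u)=\{v\in V:\age(v,u)\le R(u)\}.
\]
\end{definition}

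\begin{definition}[Coalitions]\label{def:coalition}
Let $uw$ be an edge with $u$ sincere. Let $v\in C(u)$ have age $t$ at $u$, and
let its route to $u$ be
\[
v=u_0,\;w_1,\;u_1,\;\dots,\;w_t,\;u_t=u.
\]
We say that $v$ is \emph{recruited} on $uw$ if at least one of the following
holds.
\begin{itemize}
\item[(R1)] $t\ge1$ and $w=w_t$.
\item[(R2)] $w$ has a neighbor $u'\ne u$ with
$\rho(u')=\lfloor t/(2\ell)\rfloor$.
\item[(R3)] The remainder $j$ of $t$ modulo $\ell+1$ is nonzero, and
$y(w)=f_j\big(x(w_{t+1-j})\big)$.
\item[(R4)] $t\ge\ell$, and $f_j(x(w))\ne y(w_{t+1-j})$ for all $j\in[\ell]$.
\end{itemize}
The contenders at $u$ who are not recruited on $uw$ are the \emph{outsiders} on
$uw$. The coalition $S_{uw}$ consists of all other teams, namely the recruited
contenders and all teams not in $C(u)$.
\end{definition}

Conditions (R3) and (R4) are the two halves of the hat guessing strategy. In
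(R3), a team cuts its route into blocks of $\ell+1$ rigged nodes and uses the
first label $x$ of a block to guess the later labels $y$. In (R4), a team
travelling the other way sees those later labels first. It guesses that $x$ is
one of the few values for which all the guesses in (R3) would be wrong.

We need three properties of these coalitions. The first says that a given
contender rarely colludes.

\begin{lemma}\label{lem:sincere}
Let $u$ be sincere and $v\in C(u)$. If $w$ is a uniformly random neighbor of
$u$, then $\Pr[v\in S_{uw}]\le 4/p$.
\end{lemma}
\begin{proof}
Let $P$ be the point below $u$. The labels $\lambda(w),x(w),y(w)$ are
independent and uniform, with $\lambda(w)$ ranging over the $p$ non-vertical
lines through $P$. The route from $v$ to $u$ is fixed. We show that each
condition has probability at most $1/p$.

Condition (R1) holds for at most one of the $p^2Q$ neighbors. For (R2), the
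neighbors of $w$ other than $u$ lie above the points of
$\lambda(w)\setminus\{P\}$. At most one point has the required rank, and if it
differs from $P$, at most one line through $P$ contains it. Condition (R3)
holds for at most one value of $y(w)$. Condition (R4) holds for at most $Q/p$
values of $x(w)$, by Proposition~\ref{prop:hats}.
\end{proof}

The second says that, seen from a rigged node, every team almost always
colludes.

\begin{lemma}\label{lem:rigged}
If $v$ is an outsider on $uw$, then the route from $v$ to $w$ has at most
$2D+1$ edges and ends with the edge $uw$. In particular, each team is an
outsider on at most one of the $p$ edges at a rigged node.
\end{lemma}
\begin{proof}
The route from $v$ to $u$ has at most $2D$ edges. Since (R1) fails, appending
$w$ gives a non-backtracking walk. Apply~\eqref{eq:girth}.
\end{proof}

The third property is the main step. Fix distinct teams $v,v'$. Call an edge
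\emph{locked} for this pair if at least one of them is an outsider on it. Their
match cannot be changed across a locked edge. Say that a sincere node $u$
\emph{favors $v$} if $v\in C(u)$ and $v'\notin C(u)$, and define favoring $v'$
symmetrically.

\begin{lemma}[Consistency Lemma]\label{lem:consistency}
No path of locked edges joins a node that favors $v$ to a node that favors
$v'$.
\end{lemma}
\begin{proof}
Suppose that
\[
a_0,\;b_1,\;a_1,\;\dots,\;b_m,\;a_m
\]
is a simple path of locked edges, where the $a_i$ are sincere, the $b_i$ are
rigged, $a_0$ favors $v$, and $a_m$ favors $v'$. Then $m\ge1$. We first show
that for every $i\in[m]$,
\begin{equation}\label{eq:alternate}
\text{$v$ is an outsider on $a_{i-1}b_i$, and $v'$ is an outsider on $a_ib_i$.}
\end{equation}
Both path edges at $b_i$ are locked. By Lemma~\ref{lem:rigged}, $v$ must be an
outsider on one of them and $v'$ on the other. For $i=1$, team $v'$ is not a
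contender at $a_0$, so~\eqref{eq:alternate} holds. Suppose that it holds for
some $i<m$. The route from $v$ to $b_i$ has at most $2D+1$ edges and arrives
from $a_{i-1}$. Appending $a_i$ and $b_{i+1}$ gives a non-backtracking walk
with at most $2D+3$ edges, which by~\eqref{eq:girth} is the route from $v$ to
$b_{i+1}$. It arrives from $a_i$, so by Lemma~\ref{lem:rigged}, $v$ is not an
outsider on $a_{i+1}b_{i+1}$. Hence~\eqref{eq:alternate} holds for $i+1$.

By~\eqref{eq:alternate}, Lemma~\ref{lem:rigged} and~\eqref{eq:girth}, the route
from $v$ to $a_i$ is its route to $a_{i-1}$ followed by $b_i,a_i$. Likewise,
the route from $v'$ to $a_{i-1}$ is its route to $a_i$ followed by
$b_i,a_{i-1}$. Put $t=\age(v,a_0)$ and $t'=\age(v',a_m)$. Then for
$0\le i\le m$,
\[
\age(v,a_i)=t+i,\qquad \age(v',a_i)=t'+m-i .
\]
Since $a_0$ favors $v$ and $a_m$ favors $v'$,
\begin{equation}\label{eq:ages}
t\le R(a_0)<t'+m,\qquad t'\le R(a_m)<t+m .
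\end{equation}
We now contradict~\eqref{eq:alternate}, in two cases.

\medskip\noindent\textbf{Case One: $m\le2\ell$.}
By~\eqref{eq:ages}, $|R(a_0)-R(a_m)|<m\le2\ell$. Radii are multiples of
$2\ell$, so $R(a_0)=R(a_m)=2\ell\rho(a_m)$. Using~\eqref{eq:ages} again,
\[
2\ell\rho(a_m)\;\le\;t+m-1\;\le\;2\ell\rho(a_m)+2\ell-1 .
\]
The middle term is the age of $v$ at $a_{m-1}$. Since $a_m\ne a_{m-1}$ is a
neighbor of $b_m$, condition (R2) recruits $v$ on $a_{m-1}b_m$. This
contradicts~\eqref{eq:alternate}.

\medskip\noindent\textbf{Case Two: $m\ge2\ell+1$.}
Choose $i\in[\ell+1]$ such that $\ell+1$ divides $t+i-1$. Then $i+\ell\le m$.
Let $j\in[\ell]$. The age of $v$ at $a_{i+j-1}$ is $j$ modulo $\ell+1$, and the
$j$th last rigged node on its route to $a_{i+j-1}$ is $b_i$. Since $v$ is an
outsider on $a_{i+j-1}b_{i+j}$, condition (R3) fails there. Therefore
\begin{equation}\label{eq:wrong}
y(b_{i+j})\ne f_j(x(b_i))\qquad\text{for all } j\in[\ell].
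\end{equation}
Now consider $v'$ at $a_i$. Its age is at least $m-i\ge\ell$, and for
$j\in[\ell]$ the $j$th last rigged node on its route to $a_i$ is $b_{i+j}$.
So~\eqref{eq:wrong} is exactly condition (R4) for $v'$ on the edge $a_ib_i$.
Thus $v'$ is recruited on that edge, contradicting~\eqref{eq:alternate}.
\end{proof}

\section{No Top-Cycle-Consistent $\infty$-SNM-$\alpha$ Rule Exists for
$\alpha<1$}\label{sec:lb}

We now place a tournament on each node of $G$, so that each edge becomes a
manipulation by its coalition.

\begin{lemma}\label{lem:tournaments}
There are tournaments $T_z$ on $V$, one for each node $z$ of $G$, such that:
\begin{enumerate}
\item for every edge $uw$, the tournaments $T_u$ and $T_w$ are
$S_{uw}$-adjacent;
\item for every sincere node $u$, every team outside $C(u)$ is hopeless in
$T_u$.
\end{enumerate}
\end{lemma}
\begin{proof}
For each sincere node $u$, fix a balanced tournament on $V\setminus C(u)$. We
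decide the match between each pair $v,v'$ separately. Consider the graph with
all the nodes of $G$ and only the edges locked for this pair. The match gets
one result on each connected component, as follows.
\begin{itemize}
\item If the component contains a node that favors one of the two teams, that
team wins. This is well defined by Lemma~\ref{lem:consistency}.
\item If neither team is in $C(u)$ for some sincere $u$, then no edge at $u$ is
locked. So $\{u\}$ is a component, and it favors neither team. There we use the
balanced tournament fixed for $u$.
\item On all other components the result is arbitrary.
\end{itemize}
If a match involves a team outside $S_{uw}$, then $uw$ is locked for that pair,
so the match has the same result in $T_u$ and $T_w$. This proves the first
claim.

In $T_u$, every member of $C(u)$ beats every non-member, so
$\TC(T_u)\subseteq C(u)$. Also $|C(u)|\ge2$, because $R(u)\ge1$. A team outside
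$C(u)$ therefore wins at most $(n(p)-2)/2$ of its $n(p)-1$ matches, which is
fewer than half.
\end{proof}

\begin{theorem}\label{thm:technical}
Let $p$ be prime and $\delta\ge0$. Let $r$ be a rule on $n(p)$ teams that, on
every tournament, picks a hopeless team with probability at most $\delta$. Then
there are a set $S$ and $S$-adjacent tournaments $T,T'$ such that
\[
r_S(T)+\big(1-r_S(T')\big)\le\delta+\frac5p .
\]
\end{theorem}
\begin{proof}
Identify the teams with $V$. Choose an edge $uw$ of $G$ uniformly at random,
with $u$ sincere, and put $S=S_{uw}$, $T=T_u$ and $T'=T_w$. These tournaments
are $S$-adjacent by Lemma~\ref{lem:tournaments}.

Given $u$, the node $w$ is a uniformly random neighbor of $u$. By
Lemmas~\ref{lem:tournaments} and~\ref{lem:sincere},
\[
\mathbb E[\,r_S(T)\mid u\,]\le\sum_{v\notin C(u)}r_v(T_u)
+\sum_{v\in C(u)}r_v(T_u)\Pr[v\in S\mid u]\le\delta+\frac4p .
\]
Given $w$, the node $u$ is uniform among the $p$ neighbors of $w$. By
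Lemma~\ref{lem:rigged},
\[
\mathbb E[\,1-r_S(T')\mid w\,]=\sum_{v\in V}r_v(T_w)\Pr[v\notin S\mid w]
\le\frac1p .
\]
So the sum has expectation at most $\delta+5/p$, and some edge satisfies the
claimed inequality.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Bertrand's postulate there is a prime $p$ with
$5/\varepsilon\le p\le10/\varepsilon$. Let $k=n(p)$, which is bounded as
claimed by~\eqref{eq:size}. Let $r$ be a top-cycle-consistent rule on $n\ge k$
teams. Extend each tournament on $k$ teams by $n-k$ new teams that lose to all
the original ones, with fixed results among themselves. This preserves the top
cycle and $S$-adjacency, so $r$ induces a top-cycle-consistent rule on $k$
teams. Apply Theorem~\ref{thm:technical} to that rule with $\delta=0$. Both
$r_S(T)$ and $1-r_S(T')$ are then at most $5/p\le\varepsilon$.
\end{proof}

\subsection{Concluding Thoughts on Lower Bounds}

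The exponent $3$ in Theorem~\ref{thm:main} has a simple source. A rigged node
needs $p$ neighbors in Lemma~\ref{lem:rigged}. We use $p^2$ ranks so that (R2)
is rarely triggered. Consecutive radii are about $p\log p$ apart, because that
many guesses are needed before one is guaranteed to be right. The largest
radius is thus about $p^3\log p$, and the number of teams is exponential in it.
The next section shows that some exponential growth is unavoidable.

\section{Less Manipulable Tournament Rules via Capped Lotteries}\label{sec:ub}

The obstacle to a good top-cycle-consistent rule is that a manipulation can
change the size of the top cycle drastically. Our rule guesses the relevant
size, up to a factor of two, and spreads its probability accordingly.

\begin{definition}[Capped Lottery]
Let $1\le s\le|\TC(T)|$, and let $\Delta_s$ be the set of distributions on
$\TC(T)$ that give each team probability at most $1/s$. An \emph{$s$-capped
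lottery} of $T$ is a $q\in\Delta_s$ such that, for every $q'\in\Delta_s$ and
independent $i\sim q$ and $i'\sim q'$,
\[
\Pr[i\text{ beats }i']\ge\Pr[i'\text{ beats }i].
\]
\end{definition}

A capped lottery is an optimal strategy in a symmetric zero-sum game on the
polytope $\Delta_s$. So one exists by the minimax theorem, and it can be found
by linear programming. For $s=1$ it is $\pi(T)$, and for $s=|\TC(T)|$ it is
uniform on the top cycle.

For a set $X$ of teams, let $N_T[X]=X\cup\bigcup_{i\in X}N^-_T(i)$.

\begin{lemma}\label{lem:hit}
If $q$ is an $s$-capped lottery of $T$ and $|X|\ge s$, then
$q(N_T[X])\ge1/2$.
\end{lemma}
\begin{proof}
If $X$ contains a team outside the top cycle, then $N_T[X]\supseteq\TC(T)$ and
we are done. Otherwise the uniform distribution on $X$ lies in $\Delta_s$. Draw
$i'$ from it and $i$ from $q$. With probability at least $1/2$, team $i$ beats
or equals $i'$, and then $i\in N_T[X]$.
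\end{proof}

\begin{definition}[Multiscale Rule]
Given $k$, let $J=\lceil\log_2k\rceil+1$. For $0\le j\le J$, let $q^j(T)$ be a
fixed $\min\{2^j,|\TC(T)|\}$-capped lottery of $T$. The \emph{Multiscale Rule}
chooses $j\in\{0,\dots,J\}$ uniformly at random and draws the winner from
$q^j(T)$.
\end{definition}

\begin{proof}[Proof of Theorem~\ref{thm:rate}]
The Multiscale Rule $r$ is top-cycle-consistent and runs in polynomial time.
Let $T,T'$ be $S$-adjacent with $|S|\le k$, and let $U,U'$ be their top cycles.
Put
\[
a=\max_j\,q^j(T)(S),\qquad b=\max_j\,q^j(T')(V\setminus S).
\]
Then $r_S(T')-r_S(T)\le1-(a+b)/(J+1)$. Since $J+1\le\log_2k+3$, it suffices to
show that $a+b\ge1/8$.

\medskip\noindent\textbf{Case One: $|U'|\ge2^J$.}
The lottery $q^J(T')$ gives each team probability at most $1/(2k)$, so
$b\ge1/2$.

\medskip\noindent\textbf{Case Two: $|U'|<2^J$ and $|U'|\le|U|$.}
Here $q^J(T')$ is uniform on $U'$, so $|U'\setminus S|\le b|U'|$. Choose $j$
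with $2^j\le|U'|<2^{j+1}$. Then $q^j(T)$ is $2^j$-capped. A team outside
$S\cup U'$ loses to all of $U'$ in $T'$, and hence also in $T$. So
$N_T[U']\subseteq S\cup U'$, and Lemma~\ref{lem:hit} gives
\[
\tfrac12\le q^j(T)(S)+2^{-j}\,|U'\setminus S|\le a+2b .
\]

\medskip\noindent\textbf{Case Three: $|U|<|U'|<2^J$.}
Here $q^J(T)$ is uniform on $U$, so $|U\cap S|\le a|U|$. We may assume that
$a<1/2$. Then $X=U\setminus S$ has more than $|U|/2$ members. Choose $j$ with
$2^j\le|X|<2^{j+1}$. Then $2^j>|U|/4$, and $q^j(T')$ is $2^j$-capped. The
matches of teams in $X$ are unchanged, so $N_{T'}[X]=N_T[X]\subseteq U$.
Lemma~\ref{lem:hit} gives
\[
\tfrac12\le q^j(T')(V\setminus S)+2^{-j}\,|U\cap S|\le b+4a .
\]

In each case $a+b\ge1/8$. This proves the guarantee for the rule, and with it
the lower bound on $1-\alpha_{\TC}(k)$. For the upper bound, apply
Theorem~\ref{thm:main} with
$\varepsilon=c\,(\log\log k)^{2/3}/(\log k)^{1/3}$. If the constant $c$ is
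large enough, then for all large $k$ the resulting coalition has at most $k$
members. It gains at least $1-2\varepsilon$.
\end{proof}

\section{Cover-Consistent Tournament Rules}\label{sec:cover}

We first prove the exact tradeoff. The rule below is the mixture from the
Augmentation Lemma of~\cite{SWZZ20}, with weight $\delta$ on the uniform
distribution. We include its short analysis. The new part is the matching lower
bound.

\begin{proof}[Proof of Theorem~\ref{thm:tradeoff}]
A hopeless team is outside the top cycle, and so is covered by
Observation~\ref{obs:hierarchy}. Thus a rule of either kind in the statement
picks a hopeless team with probability at most $\delta$. By
Theorem~\ref{thm:technical}, for every prime $p$ some coalition gains at least
$1-\delta-5/p$. So the rule is not $\infty$-\SNM-$\alpha$ for any
$\alpha<1-\delta$.

Now define a rule $r$ as follows. If there is a Condorcet winner, pick it.
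Otherwise, draw from $\pi(T)$ with probability $1-\delta$, and pick a uniformly
random team with probability $\delta$. By Theorem~\ref{thm:slp} and
Observation~\ref{obs:hierarchy}, this rule is of both kinds. Let $T,T'$ be
$S$-adjacent.

If $T$ has a Condorcet winner, then either it is in $S$ or it is also the
Condorcet winner of $T'$. In both cases $S$ gains nothing. If neither
tournament has a Condorcet winner, the uniform part is unchanged and $S$ gains
at most $1-\delta$. Finally, suppose that only $T'$ has a Condorcet winner $i$.
Then $S\supseteq N^-_T(i)\cup\{i\}$, so $r_S(T)\ge(1-\delta)/2$. The gain is at
most $(1+\delta)/2$, which is at most $1-\delta$ because $\delta\le1/3$.
\end{proof}

For $\delta=0$ the theorem offers no protection against arbitrary coalitions.
We finish by showing that some protection remains for each $k$.

\begin{proof}[Proof of Proposition~\ref{prop:cover}]
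With probability $1/2$ draw from $\pi(T)$, and otherwise pick a uniformly
random uncovered team. This rule $r$ is cover-consistent by
Theorem~\ref{thm:slp}. Let $T,T'$ be $S$-adjacent with $|S|\le k$.

If some uncovered team of $T'$ is outside $S$, then at least a $1/(k+1)$
fraction of the uncovered teams are outside $S$. So $r_S(T')\le1-1/(2k+2)$, and
we are done.

Otherwise each team $i\notin S$ is covered in $T'$ by some $\varphi(i)\in S$.
Let $\sigma$ be the mass of $S$ under $\pi(T)$. We show that
$\sigma\ge1/(k+1)$, which gives $r_S(T)\ge1/(2k+2)$ and completes the proof.
Assume $\sigma<1$, and draw $i,i'$ independently from $\pi(T)$ conditioned on
lying outside $S$. Since $\varphi$ takes at most $k$ values,
\[
\kappa:=\Pr[\varphi(i)=\varphi(i')]\ge1/k .
\]
Team $\varphi(i)$ beats $i'$ in $T'$ whenever $\varphi(i)=\varphi(i')$ or $i$
beats $i'$. The same holds in $T$, because $i'\notin S$. By the symmetry
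between $i$ and $i'$, it follows that $\varphi(i)$ beats $i'$ in $T$ with
probability at least $\kappa+(1-\kappa)/2\ge(1+1/k)/2$. Hence some team of $S$
beats, in $T$, a set of $\pi(T)$-mass at least $(1-\sigma)(1+1/k)/2$. By
Theorem~\ref{thm:slp} this mass is at most $1/2$, so $\sigma\ge1/(k+1)$.
\end{proof}

\section{Conclusion}

Against pairs, cover-consistency costs nothing beyond
Condorcet-consistency~\cite{SWZZ20}. Against large coalitions, even
top-cycle-consistency rules out every nontrivial guarantee
(Theorem~\ref{thm:main}). The optimal manipulability of such rules approaches
$1$ at a polylogarithmic rate (Theorem~\ref{thm:rate}). Each unit of
probability that may go to undeserving teams, up to $1/3$, buys exactly one
unit of protection (Theorem~\ref{thm:tradeoff}).

Three questions remain. First, we have not found the exponent in
$1-\alpha_{\TC}(k)=(\log k)^{-\Theta(1)}$. Our bounds place it between $1/3$
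and $1$. Second, for cover-consistent rules our bounds on the distance from $1$
are $\Omega(1/k)$ and $(\log k)^{-1/3+o(1)}$, and we do not know whether the
truth is polynomial or polylogarithmic. Third, our lower bounds hold for
non-monotone rules too, but we do not claim that our rules are monotone. It
would be interesting to match their guarantees with monotone rules.

\begin{thebibliography}{99}

\bibitem{ABST20} N.~Alon, O.~Ben-Eliezer, C.~Shangguan, and I.~Tamo. The hat
guessing number of graphs. \emph{J. Combin. Theory Ser. B}, 144, 2020.
arXiv:1812.09752.

\bibitem{AK10} A.~Altman and R.~Kleinberg. Nonmanipulable randomized tournament
selections. In \emph{AAAI}, 2010.

\bibitem{APT09} A.~Altman, A.~D. Procaccia, and M.~Tennenholtz. Nonmanipulable
selections from a tournament. In \emph{IJCAI}, 2009.

\bibitem{BBH16} F.~Brandt, M.~Brill, and P.~Harrenstein. Tournament solutions.
In \emph{Handbook of Computational Social Choice}, chapter~3. Cambridge
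University Press, 2016.

\bibitem{BHKL08} S.~Butler, M.~T. Hajiaghayi, R.~D. Kleinberg, and T.~Leighton.
Hat guessing games. \emph{SIAM J. Discrete Math.}, 22(2), 2008.

\bibitem{DFRSW22} E.~Dale, J.~Fielding, H.~Ramakrishnan, S.~Sathyanarayanan,
and S.~M. Weinberg. Approximately strategyproof tournament rules with multiple
prizes. In \emph{EC}, 2022.

\bibitem{DW22} A.~Dinev and S.~M. Weinberg. Tight bounds on 3-team
manipulations in randomized death match. In \emph{WINE}, 2022.

\bibitem{DLW26} Ke Ding, B.~Li, and F.~Wang. How well can strategyproof
tournament rules resist pairwise manipulation? arXiv:2609.07062, 2026.

\bibitem{DW21} Kimberly Ding and S.~M. Weinberg. Approximately strategyproof
tournament rules in the probabilistic setting. In \emph{ITCS}, 2021.

\bibitem{FR92} D.~C. Fisher and J.~Ryan. Optimal strategies for a generalized
``scissors, paper, and stone'' game. \emph{Amer. Math. Monthly}, 99(10), 1992.

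\bibitem{LLL93} G.~Laffond, J.-F. Laslier, and M.~Le~Breton. The bipartisan set
of a tournament game. \emph{Games Econom. Behav.}, 5(1), 1993.

\bibitem{Mar82} G.~A. Margulis. Explicit constructions of graphs without short
cycles and low density codes. \emph{Combinatorica}, 2(1), 1982.

\bibitem{MSS24} D.~Mik\v{s}an\'ik, A.~Schvartzman, and J.~Soukup. On
approximately strategy-proof tournament rules for collusions of size at least
three. In \emph{ADT}, 2024. arXiv:2407.17569.

\bibitem{PSX24} D.~Pennock, A.~Schvartzman, and E.~Xue. Toward fair and
strategyproof tournament rules for tournaments with partially transferable
utilities. In \emph{ADT}, 2024. arXiv:2408.10346.

\bibitem{San47} I.~N. Sanov. A property of a representation of a free group.
\emph{Doklady Akad. Nauk SSSR}, 57, 1947.

\bibitem{SSW17} J.~Schneider, A.~Schvartzman, and S.~M. Weinberg.
Condorcet-consistent and approximately strategyproof tournament rules. In
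\emph{ITCS}, 2017. arXiv:1605.09733.

\bibitem{SWZZ20} A.~Schvartzman, S.~M. Weinberg, E.~Zlatin, and A.~Zuo.
Approximately strategyproof tournament rules: On large manipulating sets and
cover-consistence. In \emph{ITCS}, 2020. arXiv:1906.03324.

\end{thebibliography}

\appendix

\section{Missing Proofs from Section~\ref{sec:comb}}\label{app:proofs}

\begin{proof}[Proof of Proposition~\ref{prop:hats}]
Choose all the values $f_j(x)$ independently and uniformly from $[p]$. Fix
$(y_1,\dots,y_\ell)$, and call $x$ \emph{missed} if $f_j(x)\ne y_j$ for all
$j$. The values $x$ are missed independently, each with probability
\[
(1-1/p)^\ell\le e^{-\ell/p}\le(ep)^{-2}.
\]
The probability that at least $\ell=Q/p$ values are missed is therefore at most
\[
\binom{p\ell}{\ell}(ep)^{-2\ell}\le(ep)^{\ell}(ep)^{-2\ell}=(ep)^{-\ell}.
\]
A union bound over the $p^\ell$ sequences gives a failure probability of at
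most $e^{-\ell}<1$.
\end{proof}

For the second proposition we follow~\cite{Mar82} and use a classical theorem.

\begin{theorem}[\cite{San47}]\label{thm:sanov}
The integer matrices
$A=\left(\begin{smallmatrix}1&2\\0&1\end{smallmatrix}\right)$ and
$B=\left(\begin{smallmatrix}1&0\\2&1\end{smallmatrix}\right)$ freely generate a
free group. That is, no nonempty reduced word in $A^{\pm1},B^{\pm1}$ equals the
identity.
\end{theorem}

\begin{proof}[Proof of Proposition~\ref{prop:lift}]
Number the edges of $G_0$ by $1,\dots,E$, and put $M_h=A^hBA^{-h}$ for
$h\in[E]$. Let $N=(27E^2)^g+2$ and $\Gamma=\mathrm{SL}_2(\mathbb Z/N\mathbb Z)$,
so that $|\Gamma|\le N^4$. The nodes of $G$ are the pairs $(z,\gamma)$ with $z$
a node of $G_0$ and $\gamma\in\Gamma$. If edge $h$ joins a node $z$ on the left
side to a node $z'$ on the right side, then join $(z,\gamma)$ to
$(z',\gamma M_h)$ for every $\gamma$. This is a lift of $G_0$.

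Suppose that $G$ has a cycle of length $L\le g$. Its image is a closed walk
along edges $h_1,\dots,h_L$ of $G_0$. Consecutive edges are distinct, by the
definition of a lift. For suitable signs $\sigma_i\in\{\pm1\}$, the integer
matrix
\[
W=M_{h_1}^{\sigma_1}\cdots M_{h_L}^{\sigma_L}
=A^{h_1}B^{\sigma_1}A^{h_2-h_1}B^{\sigma_2}\cdots B^{\sigma_L}A^{-h_L}
\]
is congruent to the identity modulo $N$. The right side is a nonempty reduced
word, so $W\ne I$ by Theorem~\ref{thm:sanov}. On the other hand, each
$M_h^{\pm1}$ has operator norm at most $3(1+2E)^2\le27E^2$. So every entry of
$W-I$ has absolute value at most $(27E^2)^g+1<N$, and the congruence forces
$W=I$. This is a contradiction.
\end{proof}

\end{document}
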